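# Parallel submodular minimization by stopped gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty, Graur, Jiang and Sidford proved that a submodular function on $n$ elements with integer values in $[-M,M]$ can be minimized in $\widetilde O(n^{1/3}M^{2/3})$ rounds and $\widetilde O(n^2M^2)$ queries. They deduced this from a theorem on $\ell_\infty$-Lipschitz convex functions, whose proof rests on stochastic ball acceleration. We prove both theorems from first principles with one potential inequality. In each round, our algorithm runs constant-step stochastic gradient descent until it leaves a ball or uses up its samples, and then steps halfway back. It has no proximal subproblems, line search or bias reduction. The proof also removes three logarithmic factors from the number of rounds.

## 1. Results and prior work

An algorithm works in *rounds*. In each round it submits a batch of oracle queries, which may depend on the answers from earlier rounds. As in [1], we count rounds and total queries, and algorithms may be randomized. We write $|\cdot|$ for the Euclidean norm.

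**Setting.** Let $f:\mathbb R^n\to\mathbb R$ be convex and $L$-Lipschitz in $\ell_\infty$. A query at $y$ returns, using fresh randomness, a vector $g(y)$ with
$$\bar g(y):=\mathbb E\,g(y)\in\partial f(y),\qquad \mathbb E|g(y)|^2\le\sigma^2 .$$
We are given a closed convex set $C$, possibly $\mathbb R^n$, and a point $x_0\in C$. Some minimizer $x_*$ of $f$ over $C$ satisfies $|x_0-x_*|\le R$. The *error* of $x\in C$ is $f(x)-f(x_*)$. For $\varepsilon>0$, put
$$\Lambda=L\sqrt{2\ln(2n)},\qquad T=\Big\lceil (700\,\Lambda R/\varepsilon)^{2/3}\Big\rceil,\qquad N=\Big\lceil 3200\,(\sigma R/\varepsilon)^2\Big\rceil .$$

**Theorem 1.** There are algorithms that output a point of $C$ with the following guarantees. All round and query bounds hold in the worst case.

- **(a)** With at most $T$ rounds and $2N$ queries, the algorithm declares success with probability at least $1/2$. Conditioned on success, the expected error is at most $\varepsilon$.
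- **(b)** With at most $T$ rounds and $2N\lceil\log_2(2+\sigma R/\varepsilon)\rceil$ queries, the expected error is at most $2\varepsilon$.
- **(c)** For $\delta\in(0,1)$, with at most $T+1$ rounds and $O(N\log^2(2/\delta))$ queries, the error is at most $4\varepsilon$ with probability at least $1-\delta$.

This contains the stochastic $\ell_\infty$ theorem of [1], which asserts $\widetilde O((LR/\varepsilon)^{2/3})$ rounds and $\widetilde O((\sigma R/\varepsilon)^2)$ queries.

**Corollary 2.** Let $f$ be convex and $1$-Lipschitz in $\ell_\infty$, with an exact subgradient oracle, and let $0<\varepsilon\le1$. Then $f$ can be minimized over $[-1,1]^n$ to error $\varepsilon$, in expectation or with high probability, using $O((n\log 2n)^{1/3}\varepsilon^{-2/3})$ rounds and $\widetilde O(n/\varepsilon^2)$ queries. In particular, this solves the unconstrained problem when a minimizer lies in the cube.

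Indeed, subgradients satisfy $|g|\le\|g\|_1\le1$, so Theorem 1 applies with $L=\sigma=1$, $x_0=0$ and $R=\sqrt n$.

**Theorem 3.** Let $F:2^{[n]}\to[-M,M]$ be submodular with $F(\emptyset)=0$, and let $\alpha,\delta\in(0,1)$. With probability at least $1-\delta$, one can find a set $U$ with $F(U)\le\min F+\alpha M$ using $O((n\log 2n)^{1/3}\alpha^{-2/3})$ rounds and $O(n^2\alpha^{-2}\log(2/\delta))$ evaluations of $F$.

If $F$ is integer-valued and $M\ge1$, taking $\alpha=1/(2M)$ gives an exact minimizer using
$$O\big(n^{1/3}M^{2/3}\log^{1/3}(2n)\big)\ \text{rounds and}\ \ O\big(n^2M^2\log(2/\delta)\big)\ \text{evaluations.}$$

The separate two-round algorithm of [1] already has a short elementary proof, and we do not revisit it.

### Previous proofs

Nemirovski [2] proved a lower bound of $\widetilde\Omega(n^{1/3}\log(1/\varepsilon))$ rounds for the $\ell_\infty$ problem. For the Euclidean problem, Duchi, Bartlett and Wainwright [3] obtained $\widetilde O(n^{1/4}/\varepsilon)$ rounds, and Bubeck et al. [4] obtained $\widetilde O(n^{1/3}\varepsilon^{-2/3})$. Carmon et al. [5] matched the latter bound with nearly the query count of stochastic gradient descent (SGD).

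Up to logarithmic factors, the three statements above are due to Chakrabarty, Graur, Jiang and Sidford [1], and theirs are the best previous bounds I know. They observed that $\ell_\infty$-Lipschitz functions tolerate much more Gaussian smoothing. After a penalty reduction, they invoke two propositions of [5]:

- One solves regularized problems on small balls by an epoch-based SGD.
- The other is stochastic ball acceleration [6, 7, 8]. It combines Monteiro–Svaiter acceleration [9], a bisection for the regularization parameter, and multilevel Monte Carlo estimates of proximal points.

Parts of this machinery have been simplified. The outer bisection is removed in [10, 11], given a sufficiently accurate subproblem solver. The scheme in [12], the closest to ours, has a simpler outer loop, but it needs a ball-restricted proximal oracle with its own implementation and analysis. The later parallel algorithms of [13] and [14] still use ball acceleration.

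### What is new

The new idea is to **stop unregularized SGD when it exits a ball, and then take the midpoint of its first and last iterates**. By the parallelogram law, every exit lowers the potential by a fixed amount. This replaces both the subproblem solver and the acceleration theorem.

The resulting proof quotes no optimization theorem. It uses convexity, a Gaussian change of variables and elementary probability. It gives $T$ rounds, where the proof in [1] gives $T$ times three logarithmic factors.

The other ingredients are known, and everything we need about them is proved below.

- Smoothing with a shrinking radius is from [3], and the $\ell_\infty$ estimate is the observation of [1].
- Reweighting Gaussian samples is from [4, 5]. Lemma 4(b) is the ReSQue estimator of [5].
- The coupling of two sequences is Nesterov's [15]. Using both the average and the last iterate of an inner loop is as in gradient sliding [16] and [12].
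- Giving partial weight to an incomplete round is a form of momentum damping [10]. Charging movement to a potential is as in [6, 9].
- Midpoint steps go back to Krasnosel'skiĭ [17], and are applied to SGD in the Lookahead optimizer [18].

## 2. Two Gaussian facts

Let $\xi\sim\mathcal N(0,I_n)$ and $f_\rho(y)=\mathbb E f(y+\rho\xi)$. Each $f_\rho$ is convex.

**Lemma 4.**

**(a)** If $0\le\rho'\le\rho$, then $f\le f_{\rho'}\le f_\rho\le f+\Lambda\rho$.

**(b)** Fix $y$ and $v$ with $|v|\le1$, and let $h=e^{\langle v,\xi\rangle-|v|^2/2}\,g(y+\rho\xi)$. Then
$$\mathbb E h\in\partial f_\rho(y+\rho v),\qquad \mathbb E|h|^2\le e\sigma^2 .$$

*Proof.* (a) The function $\rho\mapsto f_\rho(y)$ is convex and even on $\mathbb R$, so it is nondecreasing for $\rho\ge0$. Also $f_\rho\le f+L\rho\,\mathbb E\|\xi\|_\infty$. By Jensen's inequality,
$$e^{\lambda\mathbb E\|\xi\|_\infty}\le\sum_{j}\mathbb E\big(e^{\lambda\xi_j}+e^{-\lambda\xi_j}\big)=2n\,e^{\lambda^2/2}.$$
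Taking $\lambda=\sqrt{2\ln(2n)}$ gives $\mathbb E\|\xi\|_\infty\le\lambda$.

(b) The weight in $h$ is the density of $\mathcal N(v,I_n)$ with respect to $\mathcal N(0,I_n)$. So, with $p=y+\rho v$, we have $\mathbb Eh=\mathbb E\,\bar g(p+\rho\xi)$. For every $w$,
$$f(w+\rho\xi)\ge f(p+\rho\xi)+\langle\bar g(p+\rho\xi),w-p\rangle .$$
Taking expectations shows that $\mathbb Eh\in\partial f_\rho(p)$. Finally,
$$\mathbb E|h|^2\le\sigma^2\,\mathbb E e^{2\langle v,\xi\rangle-|v|^2}=\sigma^2e^{|v|^2}\le e\sigma^2.\qquad\square$$

The query in (b) does not depend on $v$. Hence one batch of queries around $y$ can drive many steps of SGD on $f_\rho$, as long as gradients are needed only within distance $\rho$ of $y$.

## 3. The algorithm

Set
$$m=\lceil N/T\rceil,\qquad r=\frac{7R}{\sqrt T},\qquad \gamma=\frac{24R^2}{\varepsilon T^2}.$$
The state is a triple $(k,x,z)$, where $k\ge0$ is a real number and $x,z\in C$. Initially it is $(0,x_0,x_0)$. A state determines
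$$A=k^2,\quad a=2k+1,\quad \eta=\frac am,\quad \tau=\frac a{A+a},\quad \rho=\tau r,\quad y(u)=(1-\tau)x+\tau u .$$
Let $\Pi$ be the Euclidean projection onto $C$. Perform the following round $T$ times.

> **1. Query.** Draw independent $\xi_0,\dots,\xi_{m-1}\sim\mathcal N(0,I_n)$. In one batch, obtain $G_i=g(y(z)+\rho\xi_i)$ for all $i$.
>
> **2. Run SGD, with no further queries.** Put $u_0=z$. For $i=0,1,\dots$, let
> $$v_i=\frac{u_i-z}{r},\qquad h_i=e^{\langle v_i,\xi_i\rangle-|v_i|^2/2}\,G_i,\qquad u_{i+1}=\Pi(u_i-\gamma\eta h_i).$$
> Stop at the first index $S$ for which $S=m$ or $|u_S-z|>r$.
>
> **3. Average.** Put $A'=A+\eta S$. The new state is
> $$k'=\sqrt{A'},\qquad x'=\frac{Ax+\eta\sum_{i<S}u_i}{A'},\qquad z'=\frac{z+u_S}{2}.$$

At the end, output $x$, and declare success if $k\ge T/2$.

Since $S\ge1$, we have $A'>0$. The points $x'$ and $z'$ are convex combinations of points of $C$.

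Call a round *short* if $S<m$. In a short round, $|u_S-z|>r$. Since $A+a=(k+1)^2$, every round has $k\le k'\le k+1$, and a round that is not short has $k'=k+1$. Writing $\rho'$ for the smoothing radius of the new state, we have in every round
$$\rho'\le\rho,\qquad a\rho\le4r,\qquad a\le2T. \tag{1}$$
The first holds because $\tau=1-(k/(k+1))^2$ decreases in $k$. The second holds because $a\tau=(2k+1)^2/(k+1)^2\le4$. The third holds because $k\le T-1$ at the start of a round.

The parameters explain the exponent $2/3$. The potential below starts at no more than $R^2$, and each short round lowers it by $r^2/4$. With $r\asymp R/\sqrt T$, most rounds are therefore not short, and $k$ reaches order $T$. The smoothing error is then $\Lambda\rho\asymp\Lambda r/T\asymp\Lambda R/T^{3/2}$.

## 4. The potential inequality

For a state $(k,x,z)$, with its associated $A$ and $\rho$, define
$$\Phi=\gamma A\,\big(f_\rho(x)-f(x_*)\big)+|z-x_*|^2 .$$
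Both terms are nonnegative, because $f_\rho\ge f$ and $x\in C$.

**Lemma 5.** Condition on everything before a round, and let $\Phi'$ be the potential after it. Then
$$\mathbb E\Big[\Phi'+\tfrac14|u_S-z|^2\Big]\le\Phi+\frac{2R^2}{T}.$$

*Proof.* The event $\{i<S\}$ is determined by the samples $(\xi_j,G_j)$ with $j<i$. On this event, $u_i$ is also determined by them, and $|v_i|\le1$. The sample $(\xi_i,G_i)$ is independent of them. Write $\mathbb E_i$ for expectation given these earlier samples. Since $y(z)+\rho v_i=y(u_i)$, Lemma 4(b) gives, on $\{i<S\}$,
$$d_i:=\mathbb E_ih_i\in\partial f_\rho(y(u_i)),\qquad \mathbb E_i|h_i|^2\le e\sigma^2. \tag{2}$$

*The function value.* Let $D=f_\rho-f(x_*)$. This function is convex, and $D(x_*)\le\Lambda\rho$ by Lemma 4(a). For $i<S$, the subgradient inequality and then convexity give
$$\begin{aligned}(A+a)\,D(y(u_i))&\le(A+a)\,D(y(x_*))+a\langle d_i,u_i-x_*\rangle\\ &\le A\,D(x)+a\Lambda\rho+a\langle d_i,u_i-x_*\rangle .\end{aligned}$$
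Because $(A+a)\,y(u)=Ax+au$, we can write
$$A'x'=\Big(1-\frac Sm\Big)A\,x+\frac{A+a}{m}\sum_{i<S}y(u_i).$$
The coefficients on the right are nonnegative and sum to $A'$. Jensen's inequality and the previous bound therefore yield
$$A'D(x')\le A\,D(x)+a\Lambda\rho+\eta\sum_{i<S}\langle d_i,u_i-x_*\rangle. \tag{3}$$

*The distance.* Projection onto $C$ does not increase the distance to $x_*$, so
$$\tfrac12|u_{i+1}-x_*|^2\le\tfrac12|u_i-x_*|^2-\gamma\eta\langle h_i,u_i-x_*\rangle+\tfrac12\gamma^2\eta^2|h_i|^2. \tag{4}$$
Apply the parallelogram law, and then sum (4) over $i<S$:
$$\begin{aligned}|z'-x_*|^2+\tfrac14|u_S-z|^2&=\tfrac12|z-x_*|^2+\tfrac12|u_S-x_*|^2\\ &\le|z-x_*|^2-\gamma\eta\sum_{i<S}\langle h_i,u_i-x_*\rangle+\tfrac12\gamma^2\eta^2\sum_{i<S}|h_i|^2 .\end{aligned}\tag{5}$$

*The sum.* By (1) and Lemma 4(a), $f_{\rho'}(x')\le f_\rho(x')$. Adding $\gamma$ times (3) to (5) thus gives
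$$\Phi'+\tfrac14|u_S-z|^2\le\Phi+\gamma a\Lambda\rho+\gamma\eta\sum_{i<S}\langle d_i-h_i,u_i-x_*\rangle+\tfrac12\gamma^2\eta^2\sum_{i<S}|h_i|^2 .$$
Write each sum as $\sum_{i=0}^{m-1}\mathbf 1_{\{i<S\}}(\cdots)$, and apply $\mathbb E_i$ to the $i$th term. By (2), the first sum has mean zero and the second has mean at most $me\sigma^2$. Using (1), the expectation of the right side exceeds $\Phi$ by at most
$$4\gamma\Lambda r+\frac{2e\gamma^2\sigma^2T^2}{m}=\frac{R^2}{T}\left(\frac{672\,\Lambda R}{\varepsilon T^{3/2}}+\frac{1152\,e\,\sigma^2R^2}{\varepsilon^2\,mT}\right)\le\frac{2R^2}{T}.$$
The last step uses $T^{3/2}\ge700\Lambda R/\varepsilon$, $mT\ge N$ and $1152e<3200$. $\square$

### Proof of Theorem 1(a)

Suppose first that $T\le N$. The algorithm uses $T$ rounds and $mT\le N+T\le2N$ queries.

Let $J$ be the number of short rounds. The initial potential is at most $R^2$, so summing Lemma 5 over the $T$ rounds gives
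$$\mathbb E\,\Phi_{\rm final}+\frac{r^2}{4}\,\mathbb EJ\le3R^2. \tag{6}$$
Hence $\mathbb EJ\le12T/49<T/4$. By Markov's inequality, $J\le T/2$ with probability at least $1/2$. The final $k$ is at least $T-J$, so the algorithm declares success with probability at least $1/2$.

On success, the final state has $\gamma A\ge\gamma T^2/4=6R^2/\varepsilon$. Since $f\le f_\rho$, (6) gives
$$\mathbb E\big[(f(x)-f(x_*))\,\mathbf 1_{\rm success}\big]\le\frac{\varepsilon}{6R^2}\,\mathbb E\,\Phi_{\rm final}\le\frac\varepsilon2 .$$
Dividing by the probability of success proves the claim.

If $N<T$, ordinary SGD already uses few enough rounds. Take $N$ steps $u_{i+1}=\Pi(u_i-s\,g(u_i))$ from $u_0=x_0$, with $s=R/(\sigma\sqrt N)$. Output the mean of $u_0,\dots,u_{N-1}$ and always declare success. Summing (4), with $s$ in place of $\gamma\eta$ and $g(u_i)$ in place of $h_i$, bounds the expected error by
$$\frac{R^2}{2sN}+\frac{s\sigma^2}{2}=\frac{\sigma R}{\sqrt N}\le\varepsilon.\qquad\square$$

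By Markov's inequality, part (a) also implies:
$$\text{one run has error at most }2\varepsilon\text{ with probability at least }1/4. \tag{7}$$

## 5. Submodular minimization

We use the classical Lovász extension [19, 20] and the subgradient bound of [21]. We include their proofs for completeness.

For an ordering $\pi$ of $[n]$ with prefixes $\emptyset=P_0\subset P_1\subset\dots\subset P_n=[n]$, define $b^\pi\in\mathbb R^n$ by
$$b^\pi_{\pi(j)}=F(P_j)-F(P_{j-1}).$$
Write $b(U)=\sum_{i\in U}b_i$. By submodularity, every $U\subseteq[n]$ satisfies
$$b^\pi(U)\le\sum_{j:\,\pi(j)\in U}\big(F(P_j\cap U)-F(P_{j-1}\cap U)\big)=F(U), \tag{8}$$
with equality when $U$ is a prefix of $\pi$. Taking $U$ to be the set of positive coordinates of $b^\pi$ gives
$$|b^\pi|\le\|b^\pi\|_1=2b^\pi(U)-F([n])\le3M .$$
So $f(x)=\max_\pi\langle b^\pi,x\rangle$ is convex and $3M$-Lipschitz in $\ell_\infty$ on all of $\mathbb R^n$.

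Now let $\pi$ sort the coordinates of $x$ in decreasing order, with prefixes $P_j$. For any ordering $\pi'$, summation by parts gives
$$\langle b^{\pi'},x\rangle=\sum_{j=1}^{n-1}\big(x_{\pi(j)}-x_{\pi(j+1)}\big)\,b^{\pi'}(P_j)+x_{\pi(n)}F([n]).$$
By (8), this is maximized at $\pi'=\pi$, where $b^\pi(P_j)=F(P_j)$. This has three consequences.

1. The vector $b^\pi$ is a subgradient of $f$ at $x$. It costs $n$ evaluations of $F$ in one round.
2. For every $U$, $f(\mathbf 1_U)=F(U)$. Hence $\min_{[0,1]^n}f\le\min F$.
3. For $x\in[0,1]^n$, $f(x)$ is a convex combination of $F(P_0)=0,F(P_1),\dots,F(P_n)$. Hence some prefix has $F(P_j)\le f(x)$.

### Proof of Theorem 3

Apply Theorem 1(a) to $f$ with
$$C=[0,1]^n,\quad x_0=0,\quad R=\sqrt n,\quad L=\sigma=3M,\quad \varepsilon=\alpha M/2 .$$
Then $T=O((n\log2n)^{1/3}\alpha^{-2/3})$ and $N=O(n/\alpha^2)$.

Run $\lceil4\ln(1/\delta)\rceil$ independent copies in parallel. In one more round, evaluate $F$ on all prefixes of the sorted order of each output, and return the best set found.

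By (7), with probability at least $1-\delta$ some output has error at most $\alpha M$. By consequences 2 and 3, the returned set then has value at most $\min F+\alpha M$. By consequence 1, each copy uses $O(nN)$ evaluations. $\square$

## 6. The remaining forms of Theorem 1

Parts (b) and (c) follow from (a) by standard repetition. Theorem 3 does not depend on them.

*Proof of (b).* Run $\ell=\lceil\log_2(2+\sigma R/\varepsilon)\rceil$ independent copies in parallel. Return the output of the lowest-numbered successful copy, or $x_0$ if there is none. Given that some copy succeeds, the expected error is at most $\varepsilon$. The error of $x_0$ is at most $\langle\bar g(x_0),x_0-x_*\rangle\le\sigma R$. So the expected error is at most $\varepsilon+2^{-\ell}\sigma R\le2\varepsilon$. $\square$

*Proof of (c).* Replace $C$ by its intersection with the ball of radius $R$ about $x_0$, which still contains $x_*$. Run $\ell=\lceil4\ln(2/\delta)\rceil$ independent copies in parallel. By (7), with probability at least $1-\delta/2$ some output has error at most $2\varepsilon$.

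It remains to compare the outputs using only gradient queries. A convex Lipschitz function on a segment is the integral of any selection of its subgradients. So for an output $x$ and a uniform $t\in[0,1]$, the variable
$$\big\langle g(x_0+t(x-x_0)),\,x-x_0\big\rangle$$
has mean $f(x)-f(x_0)$ and second moment at most $\sigma^2R^2$. By Chebyshev's inequality, an average of $N$ independent samples is within $\varepsilon$ of the mean with probability at least $3/4$. By Hoeffding's inequality, the median of $O(\log(2\ell/\delta))$ such averages is within $\varepsilon$ with probability at least $1-\delta/(2\ell)$.

Compute these estimates for all $\ell$ outputs in one round, and return the output with the smallest estimate. With probability at least $1-\delta$, its error is at most $4\varepsilon$. The total number of queries is $O(N\log^2(2/\delta))$. $\square$

## 7. Remarks

**Other norms.** The $\ell_\infty$ hypothesis entered only through $f_\rho\le f+\Lambda\rho$. If $f$ is $L$-Lipschitz in any norm $\|\cdot\|$, Theorem 1 holds with $\Lambda=L\,\mathbb E\|\xi\|$. For the Euclidean norm with $L=\sigma=R=1$ and $\varepsilon\le1$, part (a) uses $O(n^{1/3}\varepsilon^{-2/3})$ rounds and $O(\varepsilon^{-2})$ queries. At constant success probability, this gives the round bound of [4] and the query bound of [5] with no logarithmic factors.

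**Computation.** Besides sampling and querying, one run performs $O(N)$ vector operations and projections. Step 2 is sequential. Like the theorems of [1], ours bound the number of oracle rounds, and we do not recover the computational-depth bounds of [13].

## References

1. D. Chakrabarty, A. Graur, H. Jiang, A. Sidford. Parallel submodular function minimization. NeurIPS 2023. arXiv:2309.04643.
2. A. Nemirovski. On parallel complexity of nonsmooth convex optimization. *J. Complexity* 10 (1994).
3. J. Duchi, P. Bartlett, M. Wainwright. Randomized smoothing for stochastic optimization. *SIAM J. Optim.* 22 (2012).
4. S. Bubeck, Q. Jiang, Y. T. Lee, Y. Li, A. Sidford. Complexity of highly parallel non-smooth convex optimization. arXiv:1906.10655.
5. Y. Carmon, A. Jambulapati, Y. Jin, Y. T. Lee, D. Liu, A. Sidford, K. Tian. ReSQueing parallel and private stochastic convex optimization. arXiv:2301.00457.
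6. Y. Carmon, A. Jambulapati, Q. Jiang, Y. Jin, Y. T. Lee, A. Sidford, K. Tian. Acceleration with a ball optimization oracle. arXiv:2003.08078.
7. H. Asi, Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. Stochastic bias-reduced gradient methods. NeurIPS 2021.
8. Y. Carmon, D. Hausler. Distributionally robust optimization via ball oracle acceleration. arXiv:2203.13225.
9. R. Monteiro, B. Svaiter. An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. *SIAM J. Optim.* 23 (2013).
10. Y. Carmon, D. Hausler, A. Jambulapati, Y. Jin, A. Sidford. Optimal and adaptive Monteiro–Svaiter acceleration. arXiv:2205.15371.
11. D. Kovalev, A. Gasnikov. The first optimal acceleration of high-order methods in smooth convex optimization. NeurIPS 2022.
12. Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. A whole new ball game: a primal accelerated method for matrix games and minimizing the maximum of smooth functions. arXiv:2311.10886.
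13. A. Jambulapati, A. Sidford, K. Tian. Closing the computational-query depth gap in parallel stochastic convex optimization. arXiv:2406.07373.
14. Z. Nie, A. Shyam, B. Bullins. Bias-reduced and parallel heavy-tailed stochastic convex optimization in $\ell_p$ geometries. arXiv:2611.21844.
15. Yu. Nesterov. A method of solving a convex programming problem with convergence rate $O(1/k^2)$. *Soviet Math. Dokl.* 27 (1983).
16. G. Lan. Gradient sliding for composite optimization. *Math. Program.* 159 (2016).
17. M. A. Krasnosel'skiĭ. Two remarks on the method of successive approximations. *Uspekhi Mat. Nauk* 10 (1955).
18. M. Zhang, J. Lucas, G. Hinton, J. Ba. Lookahead optimizer: $k$ steps forward, 1 step back. NeurIPS 2019.
19. J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
20. L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, 1983.
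21. S. Jegelka, J. Bilmes. Online submodular minimization for combinatorial structures. ICML 2011.
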